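\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\YY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\title{A Trial-Function Proof of Monotonicity and Simplicity\\
of the First Positive Steklov Eigenvalue\\ on Eccentric Spherical Shells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Diao and Zhang recently proved that the first positive Steklov eigenvalue of a ball in $\RR^d$ with a spherical hole decreases strictly as the hole leaves the center, and that its multiplicity drops from $d$ to one. We give a short proof of their theorem, the same for all $d\ge2$. We expand a first eigenfunction about the two centers, replace each spherical harmonic by the zonal harmonic of the same degree and norm, and use the result as a trial function. One check of signs then gives both monotonicity and simplicity. No coefficient operators, Perron--Frobenius theory, Gegenbauer formulas or comparison of angular sectors are needed. We also show that monotonicity alone follows from the minimum principle for superharmonic functions.
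\end{abstract}
\noindent\textbf{Keywords.} Steklov eigenvalues; eccentric spherical shells; spectral monotonicity; zonal harmonics; trial functions.\\
\textbf{2020 Mathematics Subject Classification.} Primary 35P15; Secondary 58J50, 31B05, 35J25.

\section{Introduction}\label{sec:intro}
The Steklov problem asks for harmonic functions whose normal derivative is proportional to their boundary values. The influence of geometry on its spectrum is surveyed in \cite{GP,CGGS}. This paper concerns a ball with a spherical hole of fixed size and variable position.

Fix $d\ge2$ and $0<\delta<1$, and let $e_d=(0,\dots,0,1)$. For $0\le\eps<1-\delta$, put
\begin{equation}\label{eq:domain}
 \Omega_\eps=\{x\in\RR^d:\ |x|<1,\ |x-\eps e_d|>\delta\}.
\end{equation}
With $\nu$ the unit normal pointing out of $\Omega_\eps$, the problem
\begin{equation}\label{eq:steklov}
 \begin{cases}
  \Delta u=0&\text{in }\Omega_\eps,\\
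  \partial_\nu u=\lambda u&\text{on }\partial\Omega_\eps
 \end{cases}
\end{equation}
has eigenvalues $0=\sigma_0(\eps)<\sigma_1(\eps)\le\sigma_2(\eps)\le\cdots$.

Ftouhi \cite{Ftouhi} showed that $\sigma_1(\eps)<\sigma_1(0)$ for $\eps>0$. Computations in the plane led Nigam \cite[Conjecture~6.1]{Nigam} to conjecture that $\sigma_1$ decreases on the whole interval. Versions of the placement problem with a Dirichlet or a Neumann condition on the hole are studied in \cite{HLS,HLL,BPSV}. Diao and Zhang \cite[Theorem~1.1]{DZ} proved the conjecture in every dimension and determined the multiplicity. Let $\mathscr E(\eps)$ denote the real eigenspace of $\sigma_1(\eps)$. Their theorem, which we reprove in full, reads as follows.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $0<\delta<1$. If $0\le\eps_1<\eps_2<1-\delta$, then
\begin{equation}\label{eq:monotone}
 \sigma_1(\eps_2)<\sigma_1(\eps_1).
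\end{equation}
In addition,
\begin{equation}\label{eq:dimension}
 \dim\mathscr E(\eps)=
 \begin{cases}d,&\eps=0,\\ 1,&0<\eps<1-\delta.\end{cases}
\end{equation}
\end{theorem}

The proof in \cite{DZ} splits \eqref{eq:steklov} into angular sectors and converts the two lowest sectors into infinite positive matrices. It establishes compactness of these matrices and reconstructs eigenfunctions from their fixed points. It then follows their spectral radii from $\lambda=0$ to a crossing of the level one and compares the sectors. The plane requires a separate construction.

We keep the starting point of \cite{DZ}: the expansion about two centers, and the observation that the resulting equations have favorable signs, including in degree zero. Our equations \eqref{eq:eigen} are a basis-free form of theirs. The rest of the argument is replaced by one trial function, obtained from an arbitrary first eigenfunction by making each of its coefficients zonal. This step is modeled on Cauchy's method of majorants and on the familiar replacement of a ground state by its absolute value. It rests on an extremal property of zonal harmonics, Lemma~\ref{lem:zonal}. That property is a form of the sharp inequality for higher gradients of harmonic functions of Calder\'on and Zygmund \cite{CZ}, an instance of the refined Kato inequalities \cite{CGH}. We include its short proof. No result of \cite{DZ} is assumed.

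Section~\ref{sec:prelim} contains the variational principle and the lemma on zonal harmonics. Section~\ref{sec:expansion} computes the boundary values of a two-center expansion, and Section~\ref{sec:comparison} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:minimum}, which is not needed for the theorem, gives a second proof of \eqref{eq:monotone}.

\section{Preliminaries}\label{sec:prelim}
All functions are real. We write $c=d-2$, $\partial_d=\partial/\partial x_d$, and $x=r\omega$ with $r=|x|$ and $\omega$ in the unit sphere $\Sp\subset\RR^d$.

\subsection{The variational principle}
We use two standard facts; see \cite{GP,CGGS}. Eigenfunctions of \eqref{eq:steklov} belong to $C^\infty(\overline{\Omega_\eps})$. Also, $\sigma_1(\eps)$ is the minimum of $\int_{\Omega_\eps}|\nabla v|^2\big/\int_{\partial\Omega_\eps}v^2$ over the functions $v\in H^1(\Omega_\eps)$ whose trace is nonzero and has mean zero. Hence the form
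\[
 Q_\lambda[v]=\int_{\Omega_\eps}|\nabla v|^2\,dx-\lambda\int_{\partial\Omega_\eps}v^2\,dS
\]
satisfies
\begin{equation}\label{eq:test}
 \int_{\partial\Omega_\eps}v\,dS=0,\quad Q_\lambda[v]<0
 \qquad\Longrightarrow\qquad\sigma_1(\eps)<\lambda.
\end{equation}
For harmonic $v\in C^\infty(\overline{\Omega_\eps})$, Green's identity gives
\begin{equation}\label{eq:green}
 Q_\lambda[v]=\int_{\partial\Omega_\eps}v\,(\partial_\nu v-\lambda v)\,dS.
\end{equation}
Every element of $\mathscr E(\eps)$ has boundary mean zero, by the divergence theorem.

As in \cite{DZ}, we first test with $x_1$. This function has mean zero on both spheres, and $\int_{\Omega_\eps}|\nabla x_1|^2=|\Omega_\eps|<|\Sp|/d=\int_\Sp x_1^2$. Therefore
\begin{equation}\label{eq:range}
 0<\sigma_1(\eps)<1.
\end{equation}

\subsection{Zonal harmonics}
Let $\langle f,g\rangle$ be the mean of $fg$ over $\Sp$, with associated norm $\|\cdot\|$. Let $\YY_n$ be the space of spherical harmonics of degree $n$, that is, the eigenspace of $-\Delta_\Sp$ for the eigenvalue $n(n+c)$; see \cite{ABR}. We identify $\YY_0$ with $\RR$. A function on $\Sp$ is smooth exactly when its components in the $\YY_n$ are \emph{rapidly decreasing}, meaning that their norms are $O(n^{-N})$ for every $N$. A function homogeneous of degree $n$ or $-n-c$ is harmonic in $\RR^d\setminus\{0\}$ exactly when its restriction to $\Sp$ lies in $\YY_n$. The radial harmonic functions are spanned by $1$ and
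\[
 \Phi(r)=\int_r^1t^{1-d}\,dt.
\]

Let $Y\in\YY_n$ with $n\ge1$. Differentiation preserves harmonicity and lowers the degree of homogeneity by one. We may therefore define $Y^-\in\YY_{n-1}$ and $Y^+\in\YY_{n+1}$ by
\begin{equation}\label{eq:ladder}
 \partial_d(r^nY)=(2n+c)\,r^{n-1}Y^-,\qquad
 -\partial_d(r^{-n-c}Y)=(2n+c)\,r^{-n-1-c}Y^+.
\end{equation}
Add these identities on $\Sp$, where $r^n-r^{-n-c}$ vanishes and has radial derivative $2n+c$. With $\xi=\omega\cdot e_d$, this gives
\begin{equation}\label{eq:xi}
 \xi Y=Y^-+Y^+.
\end{equation}
For a constant $Y$ we put $Y^-=0$ and $Y^+=\xi Y$. Then \eqref{eq:xi} still holds, and
\begin{equation}\label{eq:ladder0}
 -\partial_d(\Phi Y)=r^{-1-c}Y^+\qquad(Y\in\YY_0).
\end{equation}
By \eqref{eq:xi}, the maps $Y\mapsto Y^+$ from $\YY_n$ to $\YY_{n+1}$ and $Y\mapsto Y^-$ from $\YY_{n+1}$ to $\YY_n$ are adjoint. Let $\gamma_n$ be their common operator norm. The next lemma shows that all these norms are attained on a single sequence.

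\begin{lemma}\label{lem:zonal}
Every $\gamma_n$ is positive, and there are unit vectors $Z_n\in\YY_n$ with $Z_0=1$ and
\[
 Z_n^+=\gamma_nZ_{n+1},\qquad Z_{n+1}^-=\gamma_nZ_n\qquad(n\ge0).
\]
\end{lemma}
\begin{proof}
Let $Y\in\YY_n$. On $\Sp$ we have the pointwise identity
\[
 |\nabla_\Sp(\xi Y)|^2=\nabla_\Sp Y\cdot\nabla_\Sp(\xi^2Y)+(1-\xi^2)Y^2.
\]
Taking means and using \eqref{eq:xi}, we find
\[
 (n+1)(n+1+c)\|Y^+\|^2+(n-1)(n-1+c)\|Y^-\|^2
 =\bigl(n(n+c)-1\bigr)\|\xi Y\|^2+\|Y\|^2.
\]
Since $\|\xi Y\|^2=\|Y^+\|^2+\|Y^-\|^2$, this is
\begin{equation}\label{eq:recursion}
 (2n+d)\|Y^+\|^2=\|Y\|^2+(2n+d-4)\|Y^-\|^2.
\end{equation}
The last term vanishes for $n=0$, and its coefficient is nonnegative for $n\ge1$. Hence $\gamma_n>0$, and a unit vector of $\YY_n$ that maximizes $\|Y^-\|$ also maximizes $\|Y^+\|$.

Clearly $\|Z_0^+\|=\gamma_0$. Given a unit vector $Z_n$ with $\|Z_n^+\|=\gamma_n$, put $Z_{n+1}=Z_n^+/\gamma_n$. Then $\langle Z_{n+1}^-,Z_n\rangle=\gamma_n$ and $\|Z_{n+1}^-\|\le\gamma_n$, so $Z_{n+1}^-=\gamma_nZ_n$. Thus $Z_{n+1}$ maximizes $\|Y^-\|$. It follows that $\|Z_{n+1}^+\|=\gamma_{n+1}$, and the induction continues.
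\end{proof}

The $Z_n$ are polynomials in $\xi$, so they are the normalized zonal harmonics. For $Y,W\in\YY_n$, write
\[
 Y\preceq W\quad\text{if}\quad W=wZ_n\ \text{ with }\ w\ge\|Y\|.
\]
In degree zero this means $|Y|\le W$. The relation is preserved by sums and limits, and it implies $sY\preceq tW$ for $0\le s\le t$. Lemma~\ref{lem:zonal} gives
\begin{equation}\label{eq:order}
 Y\preceq W\qquad\Longrightarrow\qquad Y^+\preceq W^+,\quad Y^-\preceq W^-.
\end{equation}

\section{Two-center expansions}\label{sec:expansion}
\subsection{Splitting and change of center}
Let $b\in\RR$, and let $A_n,B_n\in\YY_n$, $n\ge1$, be rapidly decreasing sequences. Define
\[
 F_0=0,\qquad G_0=b\,\Phi(r),\qquad
 F_n=r^nA_n(\omega),\qquad G_n=(\delta/r)^{n+c}B_n(\omega)\quad(n\ge1).
\]
The series $F=\sum F_n$ and $G=\sum G_n$ converge locally uniformly, with all derivatives, on $\{r\le1\}$ and $\{r\ge\delta\}$ respectively. So for every $a\in\RR$ and every $\eps\in[0,1-\delta)$, the function
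\begin{equation}\label{eq:split}
 u(x)=a+F(x)+G(x-\eps e_d)
\end{equation}
is harmonic in $\Omega_\eps$ and smooth on its closure. The converse is classical.

\begin{lemma}\label{lem:split}
Every harmonic $u\in C^\infty(\overline{\Omega_\eps})$ has the form \eqref{eq:split}.
\end{lemma}
\begin{proof}
Green's representation formula gives $u=U+V$, where $U$ and $V$ are the layer potentials of the outer and inner spheres. Here $U$ is harmonic in the unit ball, and $V$ is harmonic outside the hole and is $O(\log|x|)$ at infinity. Since $V$ is smooth near the outer sphere, $U=u-V$ is smooth up to that sphere. Likewise $V$ is smooth up to the inner sphere. Expand $U$ about $0$ and $V$ about $\eps e_d$ in spherical harmonics. Regularity at $0$ leaves only the radial factors $r^n$ in $U$. The bound at infinity leaves only $1$, $\Phi$ and $r^{-n-c}$ in $V$. The coefficients decrease rapidly because the traces are smooth.
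\end{proof}

To expand each part about the other center, put
\begin{equation}\label{eq:HJ}
 H_n=\delta^n\sum_{k\ge0}\frac{\eps^k}{k!}\,\partial_d^kF_{n+k}\big|_\Sp,
 \qquad
 J_n=\sum_{k=0}^n\frac{\eps^k}{k!}\,(-\partial_d)^kG_{n-k}\big|_\Sp .
\end{equation}

\begin{lemma}\label{lem:shift}
For $0<r<1-\eps$, the $\YY_n$-component of $\omega\mapsto F(\eps e_d+r\omega)$ is $(r/\delta)^nH_n$. For $r>\eps+\delta$, the $\YY_n$-component of $\omega\mapsto G(r\omega-\eps e_d)$ is $r^{-n-c}J_n$ if $n\ge1$, and $b\,\Phi(r)$ if $n=0$.
\end{lemma}
\begin{proof}
On these spheres the series for $F$ and $G$ converge uniformly, so we may project term by term. Taylor's formula gives
\[
 F_j(x+\eps e_d)=\sum_{k=0}^j\frac{\eps^k}{k!}\,\partial_d^kF_j(x),\qquad
 G_j(x-\eps e_d)=\sum_{k\ge0}\frac{\eps^k}{k!}\,(-\partial_d)^kG_j(x).
\]
The second series converges uniformly on $|x|=r>\eps$. Indeed, both roots of the quadratic polynomial $t\mapsto|x-te_d|^2$ have modulus $r$, so $G_j(x-te_d)$ extends holomorphically to $|t|<r$. By \eqref{eq:ladder} and \eqref{eq:ladder0}, the $k$th terms of the two sums lie in $\YY_{j-k}$ and $\YY_{j+k}$ on each sphere. Collecting the terms of degree $n$ proves the lemma, including the convergence of the series for $H_n$.
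\end{proof}

\subsection{Boundary residuals}
Fix $0<\lambda<1$ and put $\theta=1+\delta^{1-d}$. Define
\begin{equation}\label{eq:residuals}
 \begin{aligned}
 R_n&=(n-\lambda)A_n-(n+c+\lambda)J_n,&&n\ge1,\\
 T_n&=(n+c-\lambda\delta)B_n-(n+\lambda\delta)H_n,&&n\ge1,\\
 T_0&=\bigl(\theta-\lambda\Phi(\delta)\bigr)b-\lambda H_0.
 \end{aligned}
\end{equation}
All the scalar factors in parentheses are positive, since $\lambda<1$ and $\Phi(\delta)<\delta^{1-d}$.

\begin{proposition}\label{prop:residual}
Let $u$ have the form \eqref{eq:split} and have mean zero on $\partial\Omega_\eps$. Then
\begin{equation}\label{eq:Q}
 \frac{Q_\lambda[u]}{|\Sp|}
 =\sum_{n\ge1}\langle A_n+J_n,R_n\rangle
 +\delta^c\sum_{n\ge1}\langle B_n+H_n,T_n\rangle
 +\frac{H_0+b\,\Phi(\delta)}{\theta}\,T_0.
\end{equation}
If $u$ solves \eqref{eq:steklov}, then its mean over the outer sphere is $a=-b/\lambda$, and
\begin{equation}\label{eq:eigen}
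 R_n=0\quad(n\ge1),\qquad T_n=0\quad(n\ge0).
\end{equation}
\end{proposition}
\begin{proof}
Put $M=H_0+b\,\Phi(\delta)$. Lemma~\ref{lem:shift} gives the following components on the two spheres. On the inner one, $\partial_\nu$ is minus the radial derivative about $\eps e_d$.
\[
 \begin{array}{l|c|c}
  &u&\partial_\nu u\\ \hline
  \text{outer},\ n=0&a&-b\\
  \text{outer},\ n\ge1&A_n+J_n&nA_n-(n+c)J_n\\
  \text{inner},\ n=0&a+M&\delta^{1-d}b\\
  \text{inner},\ n\ge1&B_n+H_n&\delta^{-1}\bigl((n+c)B_n-nH_n\bigr)
 \end{array}
\]
For $n\ge1$, the components of $\partial_\nu u-\lambda u$ are thus $R_n$ on the outer sphere and $T_n/\delta$ on the inner sphere. The mean-zero condition reads $a+\delta^{d-1}(a+M)=0$, that is, $a=-M/\theta$. Since $T_0=\theta b-\lambda M$, the means of $\partial_\nu u-\lambda u$ on the two spheres are
\[
 -b-\lambda a=-T_0/\theta,\qquad
 \delta^{1-d}b-\lambda(a+M)=\delta^{1-d}(b+\lambda a)=\delta^{1-d}T_0/\theta.
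\]
This proves the assertions about solutions of \eqref{eq:steklov}. Now apply Parseval's identity to \eqref{eq:green}, noting that the inner sphere has area $\delta^{d-1}|\Sp|$. Degree zero contributes $-aT_0/\theta+(a+M)T_0/\theta=MT_0/\theta$, and \eqref{eq:Q} follows.
\end{proof}

\section{Spectral comparison}\label{sec:comparison}
\subsection{The zonal trial function}
Let $0\le\eps\le\eps^*<1-\delta$, $\lambda=\sigma_1(\eps)$, and $0\ne u\in\mathscr E(\eps)$. By \eqref{eq:range}, Section~\ref{sec:expansion} applies. Write $u$ in the form \eqref{eq:split}. At least one $A_n$ is nonzero. Otherwise all $H_n$ vanish, the equations $T_n=0$ give $B_n=0$ and $b=0$, and $u$ is constant.

Define new rapidly decreasing coefficients by
\begin{equation}\label{eq:star}
 A_n^*=\|A_n\|Z_n,\qquad B_n^*=\|B_n\|Z_n,\qquad b^*=|b|.
\end{equation}
A star will mark every quantity of Section~\ref{sec:expansion} formed from these coefficients, the displacement $\eps^*$, and the same $\lambda$. Our trial function on $\Omega_{\eps^*}$ is
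\[
 u^*(x)=a^*+F^*(x)+G^*(x-\eps^*e_d),
\]
where $a^*$ is chosen to give $u^*$ mean zero on $\partial\Omega_{\eps^*}$.

\begin{lemma}\label{lem:majorant}
We have $H_n\preceq H_n^*$ for $n\ge0$ and $J_n\preceq J_n^*$ for $n\ge1$. Moreover, $H_0^*>0$ if $\eps^*>0$, and $H_0^*>|H_0|$ if $\eps^*>\eps$.
\end{lemma}
\begin{proof}
By definition, $A_n\preceq A_n^*$, $B_n\preceq B_n^*$ and $b\preceq b^*$. By \eqref{eq:ladder} and \eqref{eq:ladder0}, each derivative in \eqref{eq:HJ} acts on the angular factor as a positive multiple of $Y\mapsto Y^-$ or $Y\mapsto Y^+$. Repeated use of \eqref{eq:order} gives, on $\Sp$,
\[
 \partial_d^kF_{n+k}\preceq\partial_d^kF^*_{n+k},\qquad
 (-\partial_d)^kG_{n-k}\preceq(-\partial_d)^kG^*_{n-k}.
\]
Multiplying by $\eps^k/k!\le(\eps^*)^k/k!$ and summing proves the first assertion. In degree zero,
\[
 H_0=\sum_{k\ge1}\frac{\eps^k}{k!}\,\partial_d^kF_k,\qquad
 H_0^*=\sum_{k\ge1}\frac{(\eps^*)^k}{k!}\,\partial_d^kF_k^*,
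\]
and
\[
 |\partial_d^kF_k|\le\partial_d^kF_k^*=\|A_k\|\prod_{j=1}^k(2j+c)\gamma_{j-1}.
\]
The last quantity is positive for at least one $k$, which gives both strict inequalities.
\end{proof}

\begin{proposition}\label{prop:comparison}
If $H_0^*>|H_0|$, then $\sigma_1(\eps^*)<\sigma_1(\eps)$.
\end{proposition}
\begin{proof}
Take norms in the equations \eqref{eq:eigen} for $u$ and use Lemma~\ref{lem:majorant}. For $n\ge1$,
\begin{align*}
 (n-\lambda)\|A_n\|&=(n+c+\lambda)\|J_n\|\le(n+c+\lambda)\|J_n^*\|,\\
 (n+c-\lambda\delta)\|B_n\|&=(n+\lambda\delta)\|H_n\|\le(n+\lambda\delta)\|H_n^*\|.
\end{align*}
Each of $A_n^*,B_n^*,H_n^*,J_n^*$ is a nonnegative multiple of $Z_n$. The two inequalities therefore say that $R_n^*$ and $T_n^*$ are nonpositive multiples of $Z_n$. So both sums in formula \eqref{eq:Q} for $u^*$ are nonpositive.

In degree zero, $T_0=0$ gives $(\theta-\lambda\Phi(\delta))|b|=\lambda|H_0|$, and hence $T_0^*=\lambda(|H_0|-H_0^*)$. Consequently
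\[
 \frac{Q_\lambda[u^*]}{|\Sp|}
 \le-\frac{\lambda}{\theta}\,\bigl(H_0^*+|b|\,\Phi(\delta)\bigr)\bigl(H_0^*-|H_0|\bigr)<0.
\]
Now apply \eqref{eq:test} on $\Omega_{\eps^*}$.
\end{proof}

\subsection{Monotonicity and multiplicity}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Monotonicity.} Take $\eps=\eps_1$ and $\eps^*=\eps_2$. Lemma~\ref{lem:majorant} gives $H_0^*>|H_0|$, and Proposition~\ref{prop:comparison} gives \eqref{eq:monotone}.

\emph{The eccentric shell.} Take $\eps^*=\eps>0$ and any nonzero $u\in\mathscr E(\eps)$. The conclusion of Proposition~\ref{prop:comparison} is now impossible, so $|H_0|\ge H_0^*>0$. The equation $T_0=0$ then gives $b\ne0$, so the mean $-b/\lambda$ of $u$ over the outer sphere is nonzero. Thus the linear functional $u\mapsto\int_\Sp u\,dS$ is injective on $\mathscr E(\eps)$, and $\dim\mathscr E(\eps)=1$.

\emph{The concentric shell.} Let $\eps=0$, $\lambda=\sigma_1(0)$ and $u\in\mathscr E(0)$. Then $H_0=0$ and $H_n=\delta^nA_n$ for $n\ge1$. The equations $T_n=0$ and $a=-b/\lambda$ give $a=b=0$ and
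\[
 u=\sum_{n\ge1}\varphi_n(r)A_n(\omega),\qquad
 \varphi_n(r)=r^n+\frac{n+\lambda\delta}{n+c-\lambda\delta}\,\delta^{2n+c}r^{-n-c}>0.
\]
By orthogonality, each term satisfies both boundary conditions, so $Q_\lambda[\varphi_nA_n]=0$. The function $v=\|A_n\|\varphi_nZ_1$ has boundary mean zero. It has the same boundary norm and the same radial energy as $\varphi_nA_n$. Only the angular energies differ, and therefore
\[
 Q_\lambda[v]=-|\Sp|\,\|A_n\|^2\bigl(n(n+c)-(1+c)\bigr)\int_\delta^1\varphi_n(r)^2r^{d-3}\,dr.
\]
By \eqref{eq:test} this cannot be negative, so $A_n=0$ for $n\ge2$. Hence $\mathscr E(0)$ is a nonzero subspace of $\{\varphi_1(r)\,p\cdot\omega:p\in\RR^d\}$. It is invariant under rotations, so it is the whole space and has dimension $d$.
\end{proof}

\section{Monotonicity from the minimum principle}\label{sec:minimum}
For \eqref{eq:monotone} alone, it is enough to carry the part $G$ of the eigenfunction along with the hole. The mechanism is that of Earnshaw's theorem in electrostatics and of its extensions to polarizable bodies \cite{Braunbek,RKE}. We use only \eqref{eq:test}, \eqref{eq:green} and the splitting \eqref{eq:split}.

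\begin{proof}[Second proof of \eqref{eq:monotone}]
Let $\lambda=\sigma_1(\eps_1)$, and write a nonzero $u\in\mathscr E(\eps_1)$ in the form \eqref{eq:split}. For $h\in\RR^d$ with $|h|<1-\delta$, let $\Omega^h$ be the shell whose hole has center $h$. Put
\[
 u_h(x)=a(h)+F(x)+G(x-h),\qquad
 q(h)=\int_{\partial\Omega^h}u_h(\partial_\nu u_h-\lambda u_h)\,dS,
\]
where $a(h)$ gives $u_h$ mean zero on $\partial\Omega^h$. Then $q(\eps_1e_d)=0$.

Parametrize the outer sphere by $x\in\Sp$ and the inner sphere by $h+y$ with $|y|=\delta$. The values $F(x)+G(x-h)$ and $F(h+y)+G(y)$ are harmonic in $h$, and so are the corresponding normal derivatives. Hence $a(h)$ is harmonic, as are both factors in the integrand of $q$. The $h_i$-derivatives of these factors are the boundary values of $w_i$ and $\partial_\nu w_i-\lambda w_i$, where
\[
 w_i(x)=\begin{cases}
  \partial_ia(h)-\partial_iG(x-h),&|x|\ge1,\\
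  \partial_ia(h)+\partial_iF(x),&|x-h|\le\delta.
 \end{cases}
\]
Each $w_i$ is harmonic and bounded outside $\overline{\Omega^h}$, with $\nabla w_i=O(|x|^{-d})$ at infinity. The normal $\nu$ points into that set, so Green's identity there yields
\[
 \tfrac12\Delta q(h)=\sum_{i=1}^d\int_{\partial\Omega^h}w_i(\partial_\nu w_i-\lambda w_i)\,dS
 =-\sum_{i=1}^d\left(\int_{\RR^d\setminus\Omega^h}|\nabla w_i|^2\,dx
 +\lambda\int_{\partial\Omega^h}w_i^2\,dS\right).
\]
If this vanished, every $w_i$ would be identically zero. Letting $x\to\infty$ would give $\nabla a(h)=0$. Then $F$ and $G$ would be constant by analyticity, which is impossible. Thus $\Delta q<0$ everywhere.

It follows that $q$ does not attain its minimum over $\{|h|\le\eps_2\}$ at an interior point. Since $q$ vanishes at the interior point $\eps_1e_d$, we have $q(h)<0$ for some $h$ with $|h|=\eps_2$. The shell $\Omega^h$ is a rotation of $\Omega_{\eps_2}$, so \eqref{eq:green} and \eqref{eq:test} give $\sigma_1(\eps_2)<\lambda$.
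\end{proof}

\section{Concluding remarks}
Both strict inequalities in Section~\ref{sec:comparison} come from the single number $H_0=F(\eps e_d)$. Its zonal majorant grows with the displacement, which gives monotonicity. It cannot vanish when $\eps>0$, which gives simplicity and shows that the first eigenfunction has nonzero mean on each sphere. The computation of $\Delta q$ in Section~\ref{sec:minimum} makes no use of the roundness of the two boundaries, so it may also be useful in placing holes of other shapes.

\end{document}
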